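\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\leftarrow}
\renewcommand{\cot}{\mathbin{\widehat\ot}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Homc}{\Hom^{\mathsf c}}
\newcommand{\Top}{\mathsf{Top}^{\mathsf{sc}}_k}

\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\sS}{\mathsf S}

\theoremstyle{plain}
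\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conc}[thm]{Conclusion}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\begin{document}

\title[The tensor-refined exact structure]
{The tensor-refined exact structure on topological vector spaces
with linear topology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 We determine the largest exact structures on complete, separated
vector spaces with linear topology in which Beilinson's three tensor
products are exact.
 A short exact sequence survives all tensor products if and only if it
has a linear section that is continuous on every linearly compact
subspace.
 This condition is strictly stronger than strong exactness and strictly
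weaker than splitting.
 We also prove that all three products preserve kernels, and that
Beilinson's three-term sequence relating them is not exact in general.
 Among the classes of spaces closed under the tensor products, precisely
two are maximal with the property that this sequence is exact.
 These results answer the questions left open by Positselski.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 A completed tensor product is defined in terms of open subspaces, while
its exactness is a question about lifting elements.
 The point of this paper is that, for vector spaces with linear topology,
the elements are governed by the linearly compact subspaces.
 Once this is seen, the exactness properties can be worked out completely.

 Let $\Top$ be the category of complete, separated vector spaces with
linear topology over a field~$k$.
 Beilinson~\cite[Section~1.1]{Beil} considered three completed tensor
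products on it, which we denote by $\cot^*$, $\cot^\la$, and $\cot^!$.
 He stated that $\Top$ is quasi-abelian, that the products are exact, and
that the sequence
\begin{equation} \label{beil-seq}
 0\rarrow\fU\cot^*\fV\rarrow(\fU\cot^\la\fV)\oplus(\fV\cot^\la\fU)
 \rarrow\fU\cot^!\fV\rarrow0
\end{equation}
is exact.
 Positselski~\cite{Pos}, using a construction of Roelcke and
Dierolf~\cite{RD}, showed that $\Top$ is not quasi-abelian.
 He described its maximal exact structure and proved that $\cot^\la$ and
$\cot^!$ are not exact in it.
 He then introduced two smaller exact structures.
 In the \emph{strong} one, zero-convergent families can be lifted.
 The \emph{tensor-refined} one consists of the sequences that stay exact
under all iterated tensor products.

 Three problems remain open in~\cite{Pos}.
 The first is to describe the tensor-refined structure, and in particular
to decide whether it equals the strong one
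\cite[Proposition~13.10 and Conclusion~13.11]{Pos}.
 The second is whether the three products preserve kernels
\cite[Question~13.8]{Pos}.
 The third is whether the right-hand map in~\eqref{beil-seq} is
surjective~\cite[Question~13.5]{Pos}.
 We solve all three, over any field and with no countability assumptions.

 Our main result, Theorem~\ref{main-thm}, says that \emph{a short exact
sequence is tensor-refined if and only if it has a linear section which
is continuous on every linearly compact subspace}.
 It also says that the strong structure is the largest one in which
$\cot^*$ is exact, and the largest one in which $\cot^\la$ is exact.
 All the inclusions
$$
 \text{split}\ \subset\ \text{tensor-refined}\ \subset\ \text{strong}
 \ \subset\ \text{maximal}
$$
are strict.
 For each product and each of the last three structures, we find exactly
which spaces $\fV$ make the product with $\fV$ an exact functor
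(Theorem~\ref{flat-thm}).

 The answer to the second question is positive
(Theorem~\ref{kernel-thm}).
 The answer to the third is negative, already for
$\fU=\fV=k((z))\cot^\la k((z))$.
 Call a space \emph{thin} if all its linearly compact subspaces are
finite-dimensional.
 We prove that \eqref{beil-seq} is exact for all $\fV$ if and only if
$\fU$ is the direct sum of a linearly compact space and a thin one.
 On a class of spaces closed under the tensor products, it is exact if
and only if all the spaces are linearly compact or all of them are thin.
 For an individual pair we compute the cokernel, and we exhibit a
concrete pair for which exactness is independent of ZFC.

 Several of the ideas have precedents.
 The description of the three products as spaces of operators is due to
Beilinson~\cite[Section~1.2]{Beil} in the case of Tate spaces.
 For general spaces, our description of $\cot^!$ is an analogue of
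Schwartz's $\varepsilon$-product~\cite{Sch}, and
Proposition~\ref{compact-prop} solves an analogue of Grothendieck's
\emph{probl\`eme des topologies}~\cite{Gro}.
 The second formula in~\eqref{unions} was obtained by Esposito and
Penkov~\cite[Section~2]{EP} for countable inductive limits of linearly
compact spaces.
 Exact sequences of locally convex spaces that are preserved by tensor
products were studied by Kaballo and Vogt~\cite{KV}.

 One warning is needed.
 The product $\cot^*$ is asserted to be associative in~\cite{Beil} and
in~\cite[Proposition~13.4(a)]{Pos}, but it is not.
 This was pointed out, for topological modules, by Casarin and
Maffei~\cite[Section~2.1.2]{CM}; see~\cite{Gl} for a similar phenomenon
over the real numbers.
 None of the results that we quote from~\cite{Pos} depends on
associativity.
 We show that $\cot^*$ is always associative up to a bijection which is
bicontinuous on linearly compact subspaces, and we determine for which
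third factors this bijection is always continuous.

 The paper is arranged as follows.
 Section~\ref{compact-secn} collects facts on linearly compact subspaces.
 Section~\ref{sequences-secn} defines the classes of short exact sequences
and separates them by examples.
 The tensor products are described in Section~\ref{operators-secn}, where
the question on kernels is answered.
 The main theorem is proved in Section~\ref{main-secn}, and its version
for a fixed space in Section~\ref{flat-secn}.
 Section~\ref{beil-secn} treats the sequence~\eqref{beil-seq}, and
Section~\ref{assoc-secn} treats associativity.
 Summaries can be found in Conclusions~\ref{exactness-conc}
and~\ref{final-conc}.

\Section{Linearly Compact Subspaces} \label{compact-secn}

 We fix a discrete field~$k$.
 A \emph{space} means a complete, separated topological $k$-vector space
in which the open vector subspaces form a base of neighborhoods of zero.
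 We write $\Hom$ for continuous linear maps, $\fU'=\Hom(\fU,k)$ for
the dual, and $S^\perp\subset\fU'$ for the annihilator of $S\subset\fU$.
 Subspaces carry the induced topology, and direct summands are understood
topologically.
 Products, such as $\fU^I$, carry the product topology.
 Direct sums, such as $\fU^{(I)}$, carry the coproduct topology, with
a base formed by the direct sums of open subspaces; they are
complete~\cite[Lemma~1.2]{Pos}.

 A space is \emph{linearly compact} if all its open subspaces have finite
codimension.
 The functors $D\mapsto D^*=\Hom(D,k)$ and $\fK\mapsto\fK'$ are mutually
inverse anti-equivalences between discrete and linearly compact spaces.
 So the latter are the spaces $k^I$.
 A \emph{Tate space} is a space with a linearly compact open subspace, or
equivalently, a direct sum of a linearly compact space and a discrete one.
 The following facts are classical; see~\cite[\S10]{Koe}.

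\begin{lem} \label{basic-lem}
\textup{(a)} The closure of a subspace $S\subset\fU$ is linearly compact
if and only if $S$ has finite-dimensional image in\/ $\fU/\fP$ for every
open subspace\/~$\fP$. \par
\textup{(b)} Continuous linear images and finite sums of linearly compact
subspaces are linearly compact. \par
\textup{(c)} A continuous functional on a subspace extends continuously
to the ambient space.
 Every linearly compact subspace is a direct summand. \par
\textup{(d)} A linearly compact subspace of\/ $\bigoplus_i\fU_i$ lies in
a finite subsum.
\end{lem}

\begin{proof}
 Part~(a) holds because the closure is complete and has the same images
as~$S$.
 For~(b), let $f\colon\fK\to\fU$ be continuous, with $\fK$ linearly
compact.
 The closure $\fL$ of $f(\fK)$ is linearly compact by~(a).
 The map $\fL'\to\fK'$ is injective, so $\fK\to\fL$ is a split surjection.
 A finite sum of subspaces is an image of their direct sum.

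 The first assertion of~(c) is a case of~\cite[Proposition~3.3]{Pos}.
 Applied to the coordinates of a subspace $k^I$, it gives a retraction.
 For~(d), suppose that a linearly compact subspace $\fM$ has infinitely
many nonzero projections.
 Choose open subspaces $\fP_i\subset\fU_i$ which do not contain these
projections.
 The image of $\fM$ in $\bigoplus_i\fU_i/\fP_i$ is finite-dimensional
and lies in no finite subsum, which is absurd.
\end{proof}

 A linear map $\fU\to\fV$ is \emph{compactly continuous} if its
restriction to every linearly compact subspace is continuous.
 We denote the vector space of such maps by $\Homc(\fU,\fV)$.
 By Lemma~\ref{basic-lem}(b), they take linearly compact subspaces to
linearly compact subspaces, and they are closed under composition.
 A \emph{compact isomorphism} is a compactly continuous bijection with
a compactly continuous inverse.

 A space is \emph{thin} if its linearly compact subspaces are all
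finite-dimensional.
 Every linear map out of a thin space is compactly continuous.
 Hence a space is thin if and only if it is compactly isomorphic to
a discrete one.

\begin{lem} \label{summand-lem}
 A space that is not linearly compact has a direct summand $k^{(\omega)}$.
 A space that is not thin has a direct summand $k^\omega$.
\end{lem}

\begin{proof}
 Any algebraic complement of an open subspace of infinite codimension is
an infinite-dimensional discrete direct summand.
 The second assertion follows from Lemma~\ref{basic-lem}(c).
\end{proof}

 For a space $\fV$ we put
$$
 \fV^\vee=\Homc(\fV,k)=\varprojlim\nolimits_{\fL\subset\fV}\fL',
$$
where $\fL$ ranges over the linearly compact subspaces.
 We give $\fV^\vee$ the topology of the projective limit of the discrete
spaces~$\fL'$.
 By Lemma~\ref{basic-lem}(c), the maps $\fV'\to\fL'$ are surjective.
 So $\fV^\vee$ is the completion of $\fV'$ in the topology with base
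$\{\fL^\perp\}$, and the spaces $\fL'$ are the quotients of $\fV^\vee$ by
a base of open subspaces.

\Section{Three Classes of Short Exact Sequences} \label{sequences-secn}

 A sequence
$$
 \cE\colon\quad 0\rarrow\fN\overset i\rarrow\fA\overset p\rarrow\fC\rarrow0
$$
is a \emph{kernel-cokernel pair} if $i$ is the kernel of~$p$ and $p$ is
the cokernel of~$i$ in $\Top$.
 We use the following facts from
\cite[Propositions~8.1, 8.3, and~8.4]{Pos}.
 Kernels in $\Top$ are the ordinary kernels with the induced topology.
 The kernel-cokernel pairs are the sequences in which $i$ is a closed
embedding and $\fC$ is the completion of $\fA/\fN$.
 Such a pair belongs to the maximal exact structure if and only if $p$ is
surjective; it is then called \emph{stable}.
 So the stable sequences are given by the continuous open surjections.

 For a set $X$, the space of zero-convergent $X$-indexed families in
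$\fC$ is
$$
 \fC[[X]]=\varprojlim\nolimits_{\fP}(\fC/\fP)^{(X)}=\Hom(k^X,\fC),
$$
where $\fP$ ranges over the open subspaces.
 A kernel-cokernel pair is \emph{strong} if $\fA[[X]]\to\fC[[X]]$ is
surjective for all~$X$.
 The strong sequences form an exact structure~\cite[Theorem~11.5]{Pos}.
 By the displayed formula, $\cE$ is strong if and only if every continuous
linear map from a linearly compact space to $\fC$ lifts continuously
to~$\fA$.

 We say that a kernel-cokernel pair is \emph{compactly split} if $p$ has
a compactly continuous linear section.
 Evidently,
$$
 \text{split}\ \Longrightarrow\ \text{compactly split}\ \Longrightarrow\
 \text{strong}\ \Longrightarrow\ \text{stable}.
$$
 The next three examples show that no implication can be reversed.
 The first one is known.

\begin{ex} \label{rd-ex}
 For a space $\fC$, let $\fA_\omega(\fC)$ be the vector space
$\fC^{(\omega)}$ with the topology whose base consists of the subspaces
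$\bigoplus_{n\ge m}\fP_n$, where $m\ge0$ and $\fP_n\subset\fC$ are open.
 It is complete and separated, and the summation map
$\Sigma\colon\fA_\omega(\fC)\to\fC$ is a continuous open surjection
\cite[Proposition~11.1]{RD}, \cite[Theorem~3.1]{Pos}.
 This topology is finer than the coproduct topology, and finite subsums
are discrete in it.
 So $\fA_\omega(\fC)$ is thin by Lemma~\ref{basic-lem}(b,d).

 For $\fC=k^\omega$ and any infinite set $X$, a continuous surjection
$k^X\to\fC$ therefore has no continuous lifting.
 Thus $\Sigma[[X]]$ is not surjective, and $\Sigma$ defines a stable
sequence which is not strong~\cite[Example~11.2]{Pos}.
\end{ex}

\begin{ex} \label{strong-ex}
 Let $\kappa$ be an infinite cardinal, $D=k^{(\kappa)}$, and
$\fC=D^\omega$.
 Put
$$
 \fA=\bigoplus\nolimits_{(E_n)}\ \prod\nolimits_{n\ge0}E_n,
$$
where $(E_n)$ ranges over all sequences of subspaces of $D$ of dimension
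less than~$\kappa$.
 Let $p\colon\fA\to\fC$ be the sum of the inclusions.
 We claim that $p$ defines a strong sequence which is not compactly split.

 Every linearly compact subspace of $\fC$ lies in a product of
finite-dimensional subspaces $E_n$, so it lifts continuously to~$\fA$.
 Put $\fC_m=\prod_{n\ge m}D$.
 Any sequence of vectors $c_m\in\fC_m$ converges to zero and lies in such
a product, since the $n$-th coordinate of $c_m$ vanishes for $m>n$.
 If $\fP\subset\fA$ is open and $p(\fP)$ contains no $\fC_m$, choose
$c_m\in\fC_m\setminus p(\fP)$.
 This sequence lifts to a zero-convergent one, almost all of whose terms
lie in~$\fP$, a contradiction.
 So $p$ is open and the sequence is strong.

 Suppose that $s$ is a compactly continuous section.
 Then $s(\fC_m)$ lies in a finite subsum for some~$m$.
 Indeed, otherwise we could choose $c_m\in\fC_m$ inductively so that
$s(c_m)$ involves a summand not involved in $s(c_0),\dots,s(c_{m-1})$.
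 All the $c_m$ lie in one linearly compact subspace, so this would
contradict Lemma~\ref{basic-lem}(b,d).
 Now apply $p$ and project to the $m$-th factor.
 We find that $D$ is a finite sum of subspaces of dimension less
than~$\kappa$, which is impossible.
\end{ex}

\begin{ex} \label{nonsplit-ex}
 Let $\fC$ be the vector space $k^{(\omega_1)}$ with the base of open
subspaces $k^{(\omega_1\setminus\beta)}$, \,$\beta<\omega_1$.
 It is complete, because a subset of $\omega_1$ that meets every proper
initial segment in a finite set is finite.
 Countable intersections of open subspaces of $\fC$ are open.
 Hence $\fC$ has no subspace isomorphic to $k^\omega$, so it is thin.
 Thus the sequence defined by $\Sigma\colon\fA_\omega(\fC)\to\fC$ is
compactly split.

 Each projection of $\fA_\omega(\fC)$ onto a summand has an open kernel.
 So a continuous section of $\Sigma$ would have countably many components
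with open kernels, and its own kernel would be open.
 As $\fC$ is not discrete, the sequence does not split.
\end{ex}

\Section{Tensor Products as Spaces of Operators} \label{operators-secn}

 We recall the three topologies on $\fU\ot\fV$ from
\cite[Section~1.1]{Beil} and \cite[Section~12]{Pos}.
 Below, the letters $\fP$ and $\fQ$, with or without subscripts, denote
open subspaces of $\fU$ and $\fV$.
 A subspace of $\fU\ot\fV$ is open
\begin{itemize}
\item in the $*$-topology, if it contains some $\fP\ot\fQ$, some
$u\ot\fQ_u$ for each $u\in\fU$, and some $\fP_v\ot v$ for each $v\in\fV$;
\item in the $\la$-topology, if it contains some $\fP\ot\fV$ and some
$u\ot\fQ_u$ for each $u\in\fU$;
\item in the $!$-topology, if it contains some $\fP\ot\fV+\fU\ot\fQ$.
\end{itemize}
 The completions are $\fU\cot^*\fV$, \ $\fU\cot^\la\fV$, and
$\fU\cot^!\fV$.
 We put $\fU\cot^\to\fV=\fV\cot^\la\fU$.
 The symbol $\cot^?$ stands for any of these four functors.
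 Since $\cot^*$ and $\cot^!$ are symmetric, the functors ${-}\cot^?\fV$
cover both arguments of all three products.
 Directly from the definition,
$$
 \fU\cot^!\fV=\varprojlim\nolimits_{\fP,\fQ}(\fU/\fP)\ot(\fV/\fQ).
$$
 We also need three results of~\cite{Pos}.
\begin{enumerate}
\item[(T1)] \cite[Examples~13.1]{Pos}.
 For a discrete space $D=k^{(X)}$, one has
$$
 D\cot^*\fV=D\cot^\la\fV=D\ot\fV=\fV^{(X)}
 \quad\text{and}\quad
 \fU\cot^\la D=\fU\cot^!D=\fU[[X]].
$$
 In general, $\fU\cot^\la\fV=\varprojlim_\fP((\fU/\fP)\ot\fV)$.
 So the underlying vector space of $\fU\cot^\la\fV$ depends functorially
on $\fU$ and the underlying vector space of~$\fV$.
\item[(T2)] \cite[Proposition~12.13 and Lemma~13.2(c)]{Pos}.
 The sequence~\eqref{beil-seq}, formed by the diagonal map and the
difference of the natural maps, is a kernel-cokernel pair.
\item[(T3)] \cite[Proposition~13.7]{Pos}.
 Each functor ${-}\cot^?\fV$ preserves kernel-cokernel pairs.
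 In particular, it preserves closed embeddings.
\end{enumerate}

 An element $t\in\fU\cot^!\fV$ defines two linear maps,
\begin{align*}
 t_l&\colon\fV'\rarrow\fU, & t_l(\eta)&=(\id\cot\eta)(t),\\
 t_r&\colon\fU'\rarrow\fV, & t_r(\xi)&=(\xi\cot\id)(t).
\end{align*}
 For continuous maps $f$ and $g$ we have
$((f\cot g)t)_l=f\circ t_l\circ g'$, where $g'$ is the transpose.

\begin{lem} \label{operator-lem}
 The rule $t\mapsto t_l$ identifies\/ $\fU\cot^!\fV$ with the vector
space of all linear maps\/ $\fV'\to\fU$ that are continuous on each of
the linearly compact spaces\/ $\fQ^\perp=(\fV/\fQ)^*$.
 In particular, for a closed subspace\/ $\fN\subset\fU$, an element $t$
lies in\/ $\fN\cot^!\fV$ if and only if\/ $\im t_l\subset\fN$.
\end{lem}

\begin{proof}
 For discrete spaces $A$ and $B$ one has $A\ot B=\Hom(B^*,A)$.
 Passing to the limits gives
$\fU\cot^!\fV=\varprojlim_\fQ\Hom(\fQ^\perp,\fU)$, and $\fV'$ is the
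directed union of the $\fQ^\perp$.
\end{proof}

 The maps $(\fU/\fP)\ot\fV\to(\fU/\fP)\cot^!\fV$ are injective, since
$\fV$ is separated.
 Hence $\fU\cot^\la\fV\to\fU\cot^!\fV$ is injective.
 We regard all four products as vector subspaces of $\fU\cot^!\fV$, each
with its own topology.
 Then (T2) says that
\begin{equation} \label{intersection}
 \fU\cot^*\fV=(\fU\cot^\la\fV)\cap(\fU\cot^\to\fV),
\end{equation}
with the coarsest topology making both inclusions continuous.

 Let $\fK=k^I$ be linearly compact.
 Its discrete quotients are finite-dimensional, so (T1)
and~\eqref{intersection} give equalities of topological vector spaces
\begin{equation} \label{compact-factor}
 \fK\cot^\la\fV=\fK\cot^!\fV=\fV^I
 \quad\text{and}\quad
 \fV\cot^*\fK=\fV\cot^\la\fK.
\end{equation}
 For two linearly compact spaces, all four products agree with
$\fK\cot\fL=(\fK'\ot\fL')^*$.
 If $\fK\subset\fU$ is a linearly compact subspace, then $\fK\cot^?\fV$
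is a direct summand of $\fU\cot^?\fV$ by Lemma~\ref{basic-lem}(c).

\begin{prop} \label{compact-prop}
\textup{(a)} Every linearly compact subspace of\/ $\fU\cot^\la\fV$ is
contained in\/ $\fK\cot^\la\fV$ for some linearly compact subspace\/
$\fK\subset\fU$. \par
\textup{(b)} Every linearly compact subspace of\/ $\fU\cot^*\fV$ is
contained in\/ $\fK\cot\fL$ for some linearly compact subspaces\/
$\fK\subset\fU$ and\/ $\fL\subset\fV$.
\end{prop}

\begin{proof}
 Let $\fM\subset\fU\cot^\la\fV$ be linearly compact, and let
$S\subset\fU$ be the sum of the subspaces $\im t_l$ over all $t\in\fM$.
 Fix an open subspace $\fP\subset\fU$.
 By (T1) and Lemma~\ref{basic-lem}(b,d), the image of $\fM$ in
$(\fU/\fP)\ot\fV$ lies in $F\ot\fV$ for a finite-dimensional
$F\subset\fU/\fP$.
 Then the image of $S$ in $\fU/\fP$ lies in~$F$.
 So the closure $\fK$ of $S$ is linearly compact.
 Lemma~\ref{operator-lem} gives $\fM\subset\fK\cot^!\fV=\fK\cot^\la\fV$.

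 In~(b), apply~(a) on both sides.
 The subspace lies in $(\fK\cot^!\fV)\cap(\fU\cot^!\fL)$, and this
intersection is $\fK\cot\fL$ because $\fK$ and $\fL$ are direct summands.
\end{proof}

 Applying the proposition to lines, we obtain equalities of vector spaces
\begin{equation} \label{unions}
 \fU\cot^\la\fV=\bigcup\nolimits_\fK\fK\cot^!\fV,\qquad
 \fU\cot^*\fV=\bigcup\nolimits_{\fK,\fL}\fK\cot\fL.
\end{equation}
 In other words, $t$ belongs to $\fU\cot^\la\fV$ if and only if $\im t_l$
has linearly compact closure.
 It belongs to $\fU\cot^\to\fV$ if and only if $\im t_r$ has linearly
compact closure, and to $\fU\cot^*\fV$ if and only if both conditions
hold.

\begin{thm} \label{kernel-thm}
 The functors\/ $\cot^*$, $\cot^\la$, and\/ $\cot^!$ preserve the kernels
of all morphisms in\/ $\Top$, in each of their arguments.
\end{thm}

\begin{proof}
 Let $f\colon\fU\to\fW$ have kernel~$\fN$.
 By~(T3), the map $\fN\cot^?\fV\to\fU\cot^?\fV$ is a closed embedding.
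 It remains to show that its image contains every $t\in\fU\cot^?\fV$
annihilated by $f\cot^?\fV$.
 We have $f\circ t_l=0$, so $t\in\fN\cot^!\fV$ by
Lemma~\ref{operator-lem}.
 Viewing $t$ in $\fN\cot^!\fV$ does not change $\im t_l$ or its closure.
 It does not change $\im t_r$ either, because $\fU'\to\fN'$ is surjective.
 By the criterion following~\eqref{unions}, we get $t\in\fN\cot^?\fV$.
\end{proof}

 The tensor products turn out to be functorial for more than the
continuous maps.

\begin{prop} \label{functor-prop}
 Let $s\colon\fC\to\fA$ be compactly continuous.
 Then the rule $t_l\mapsto s\circ t_l$ defines a compactly continuous map
$$
 s\cot^?\fV\colon\fC\cot^?\fV\rarrow\fA\cot^?\fV
$$
for each of the four products.
 This construction respects composition, gives the usual map for
continuous~$s$, and is natural with respect to continuous maps in\/~$\fV$.
\end{prop}

\begin{proof}
 The map $s\circ t_l$ is continuous on every $\fQ^\perp$.
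 So Lemma~\ref{operator-lem} provides a linear map
$\fC\cot^!\fV\to\fA\cot^!\fV$, for which the last assertion is clear.
 We check that it restricts to a compactly continuous map for each
product.

 For $\cot^\la$, any linearly compact subspace of $\fC\cot^\la\fV$
(in particular, any line) lies in a summand $\fK\cot^\la\fV$.
 On that summand our map is the continuous map
$(s|_\fK)\cot^\la\fV$, with values in $\fA\cot^\la\fV$.

 For $\cot^!$, we have $\fA\cot^!\fV=\varprojlim_\fQ\fA\cot^!(\fV/\fQ)$.
 By naturality we may assume that $\fV$ is discrete.
 Then $\cot^!$ agrees with $\cot^\la$ by~(T1).

 For $\cot^\to$, any linearly compact subspace lies in a summand
$\fC\cot^\to\fL=\fC\cot^!\fL$, with $\fL\subset\fV$ linearly compact.
 By the previous case, this summand is mapped compactly continuously to
$\fA\cot^!\fL=\fA\cot^\to\fL\subset\fA\cot^\to\fV$.

 The case of $\cot^*$ now follows from~\eqref{intersection}.
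\end{proof}

\begin{prop} \label{duality-prop}
 There are isomorphisms of vector spaces, natural in\/ $\fU$,
$$
 \textup{(a)}\ \ \fU\cot^!\fV^\vee\simeq\Homc(\fV,\fU),\qquad
 \textup{(b)}\ \ \fU\cot^!\fV\simeq\Hom(\fV^\vee,\fU).
$$
\end{prop}

\begin{proof}
 Part~(a): with $\fL$ ranging over the linearly compact subspaces
of~$\fV$,
$$
 \fU\cot^!\fV^\vee=\varprojlim\nolimits_\fL\fU\cot^!\fL'
 =\varprojlim\nolimits_\fL\Hom(\fL,\fU)=\Homc(\fV,\fU).
$$

 Part~(b): the right-hand side consists of the linear maps
$T\colon\fV'\to\fU$ such that for every open $\fP\subset\fU$ there is
$\fL$ with $T(\fL^\perp)\subset\fP$.
 Such a map is continuous on $\fQ^\perp$.
 Indeed, $\fL$ has finite-dimensional image in $\fV/\fQ$, so
$\fL^\perp\cap\fQ^\perp$ is open in $\fQ^\perp$.
 Conversely, let $t\in\fU\cot^!\fV$.
 Its image in $(\fU/\fP)\cot^!\fV=(\fU/\fP)\cot^\to\fV$ lies in some
$(\fU/\fP)\cot^!\fL$ by~\eqref{unions}.
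 Hence $t_l(\fL^\perp)\subset\fP$.
\end{proof}

\Section{The Tensor-Refined Exact Structure} \label{main-secn}

 A stable sequence is \emph{tensor-refined} if it remains stable after
any finite number of applications of the functors ${-}\cot^?\fV$.
 These sequences form the largest exact structure on $\Top$ in which all
three products are exact~\cite[Proposition~13.10]{Pos}.
 Here a product is called exact if it is exact in each argument with
the other one fixed.

\begin{thm} \label{main-thm}
 Let\/ $\cE$ be a stable sequence\/
$0\to\fN\to\fA\overset p\to\fC\to0$. \par
\textup{(a)} The sequence\/ $\fV\cot^\la\cE$ is stable for every\/~$\fV$.
\par
\textup{(b)} The following conditions are equivalent:
\begin{enumerate}
\item $\cE$ is strong;
\item $\cE\cot^\la\fV$ is stable for every\/~$\fV$;
\item $\cE\cot^*\fV$ is stable for every\/~$\fV$.
\end{enumerate}
 If they hold, then\/ $\cE\cot^*\fV$, \ $\cE\cot^\la\fV$, and\/
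$\fV\cot^\la\cE$ are strong for every\/~$\fV$. \par
\textup{(c)} The following conditions are equivalent:
\begin{enumerate}
\item $\cE$ is compactly split;
\item $\cE$ is tensor-refined;
\item $\cE\cot^!\fV$ is stable for every\/~$\fV$;
\item $\cE\cot^!\fC^\vee$ is stable.
\end{enumerate}
\end{thm}

\begin{proof}
 By~(T3), every sequence $\cE\cot^?\fV$ is a kernel-cokernel pair.
 So only the lifting properties of the maps $p\cot^?\fV$ have to be
examined.

 Part~(a): the map $p$ has a linear section.
 By~(T1), it induces a linear section of $\fV\cot^\la p$.

 Part~(b): suppose that $\cE$ is strong, and let $\fM$ be linearly compact.
 For $?\in\{*,\la\}$, a continuous map $\fM\to\fC\cot^?\fV$ factors
through a summand $\fK\cot^?\fV$ with $\fK\subset\fC$ linearly compact,
by Proposition~\ref{compact-prop}.
 Lift the inclusion $\fK\to\fC$ to a continuous map $\fK\to\fA$.
 Tensoring this map with $\fV$ gives the required lifting.
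 Similarly, a continuous map $\fM\to\fV\cot^\la\fC$ factors through
$\fL\cot^\la\fC=\fC^I$, where $\fL=k^I$ is a linearly compact subspace
of~$\fV$.
 It lifts coordinatewise to $\fA^I=\fL\cot^\la\fA$.
 This proves the last assertion, and with it (1)$\Rightarrow$(2) and
(1)$\Rightarrow$(3).

 For (2)$\Rightarrow$(1), take $\fV=k^{(X)}$ and use~(T1).
 For (3)$\Rightarrow$(1), take $\fV=k^X$.
 By \eqref{compact-factor} and~(T1), the map $p\cot^*k^X$ is $p[[Y]]$ as
a map of vector spaces, where $Y$ is a basis of the abstract vector
space~$k^X$.
 We can choose $Y$ to contain the coordinate vectors, and then $p[[X]]$ is
a direct summand of $p[[Y]]$.

 Part~(c): let $s$ be a compactly continuous section of~$p$.
 By Proposition~\ref{functor-prop}, the map $s\cot^?\fV$ is a compactly
continuous section of $p\cot^?\fV$.
 So the class of compactly split sequences is preserved by all four
functors, which proves (1)$\Rightarrow$(2).
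 The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are trivial.
 By Proposition~\ref{duality-prop}(a), condition~(4) says that
$\Homc(\fC,\fA)\to\Homc(\fC,\fC)$ is surjective.
 A preimage of the identity is a compactly continuous section of~$p$.
\end{proof}

\begin{cor} \label{main-cor}
\textup{(a)} The strong structure is the largest exact structure on\/
$\Top$ in which\/ $\cot^*$ is exact.
 It is also the largest one in which\/ $\cot^\la$ is exact. \par
\textup{(b)} The tensor-refined structure consists of the compactly split
sequences.
 It is the largest exact structure in which\/ $\cot^!$ is exact. \par
\textup{(c)} The tensor-refined structure is strictly larger than
the split one and strictly smaller than the strong one. \par
\textup{(d)} For any set\/ $\sS$ of spaces, there is a strong sequence\/
$\cE$ which is not tensor-refined, although\/ $\cE\cot^!\fV$ is stable
for all\/ $\fV\in\sS$.
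\end{cor}

\begin{proof}
 Every exact structure is contained in the maximal one.
 So (a) and~(b) follow from the theorem, and (c) follows from
Examples~\ref{strong-ex} and~\ref{nonsplit-ex}.
 For~(d), use Example~\ref{strong-ex} with $\kappa>\dim\fV'$ for all
$\fV\in\sS$.
 If $t\in\fC\cot^!\fV$, then $\im t_l$ has dimension less than~$\kappa$,
so it lies in one of the closed subspaces $\prod_nE_n$.
 By Lemma~\ref{operator-lem}, $t$ belongs to $(\prod_nE_n)\cot^!\fV$, and
therefore lifts to $\fA\cot^!\fV$.
\end{proof}

\begin{rem}
 The linearly compact subspaces of $\fU$ form an ind-object in
the category of linearly compact spaces, that is, an ultrasolid module in
the sense of~\cite{MA}.
 The morphisms between such ind-objects are the compactly continuous maps.
 In this language, a stable sequence is strong if and only if it becomes
exact, and tensor-refined if and only if it becomes split.
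 Proposition~\ref{compact-prop}(b) says that $\cot^*$ becomes the tensor
product of ind-objects.
\end{rem}

\Section{Tensor Products with a Fixed Space} \label{flat-secn}

 It is shown in~\cite[Corollary~13.9]{Pos} that ${-}\cot^\la\fV$ and
${-}\cot^!\fV$ are not exact in the maximal structure when $\fV$ is
discrete and infinite-dimensional.
 In this section we settle the question for all~$\fV$.
 The following lemma is proved by Kaplansky's method~\cite{Kap}.

\begin{lem} \label{kaplansky-lem}
 A direct summand of a direct sum of linearly compact spaces is itself
a direct sum of linearly compact spaces.
\end{lem}

\begin{proof}
 Let $e$ be a continuous idempotent on $\fB=\bigoplus_{i\in I}\fM_i$,
with all the $\fM_i$ linearly compact.
 Notice that a linear map defined on $e\fB$ is continuous as soon as its
composition with $e$ is continuous on every~$\fM_i$.

 If $I$ is countable, we may assume $I=\omega$.
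 Put $\fL_n=e(\fM_0\oplus\dots\oplus\fM_n)$ and $\fL_{-1}=0$, and write
$\fL_n=\fL_{n-1}\oplus\fG_n$.
 The spaces $\fG_n$ are linearly compact.
 The map $\bigoplus_n\fG_n\to e\fB$ is a continuous bijection, and its
inverse is continuous by the above observation.

 In general, call $J\subset I$ invariant if $e$ preserves
$\bigoplus_{i\in J}\fM_i$.
 By Lemma~\ref{basic-lem}(b,d), every index lies in a countable invariant
subset.
 So $I$ is the union of a continuous well-ordered chain of invariant
subsets $I_\alpha$, with $I_0=\varnothing$ and
$I_{\alpha+1}\setminus I_\alpha$ countable.
 Let $\fB_\alpha$ be the corresponding subsums.
 The projection to $\fB_\alpha$ followed by $e$ retracts
$e\fB_{\alpha+1}$ onto $e\fB_\alpha$.
 Hence $e\fB_{\alpha+1}=e\fB_\alpha\oplus\fG_\alpha$, where $\fG_\alpha$
is isomorphic to a direct summand of $\fB_{\alpha+1}/\fB_\alpha$.
 By the countable case, $\fG_\alpha$ is a direct sum of linearly compact
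spaces.
 Transfinite induction gives
$e\fB_\alpha=\bigoplus_{\beta<\alpha}\fG_\beta$; at the limit steps,
the topologies agree by the same observation.
\end{proof}

\begin{thm} \label{flat-thm}
 Let\/ $\fV$ be a space. \par
\textup{(a)} The functor\/ ${-}\cot^\la\fV$ is exact in the maximal
structure if and only if\/ $\fV$ is finite-dimensional. \par
\textup{(b)} The functor\/ ${-}\cot^*\fV$ is exact in the maximal
structure if and only if\/ $\fV$ is thin. \par
\textup{(c)} The functor\/ ${-}\cot^!\fV$ is exact in the maximal
structure if and only if\/ $\fV$ is linearly compact. \par
\textup{(d)} The functor\/ ${-}\cot^!\fV$ is exact in the strong
structure if and only if\/ $\fV$ is compactly isomorphic to a product of
discrete spaces.
\end{thm}

\begin{proof}
 By~(T3), exactness in the maximal structure amounts to taking open
surjections to surjections.
 It is inherited by direct summands of~$\fV$.

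 Part~(a): as a vector space, $\fC\cot^\la\fV=\fC[[X]]$ for a basis $X$
of~$\fV$.
 This functor preserves surjections if $X$ is finite.
 By Example~\ref{rd-ex}, it is not exact if $X$ is infinite.

 Part~(b): if $\fV$ is thin, then $\fC\cot^*\fV=\fC\ot\fV$ as a vector
space by~\eqref{unions}, so surjections are preserved.
 Otherwise $k^\omega$ is a direct summand of $\fV$ by
Lemma~\ref{summand-lem}.
 The functor ${-}\cot^*k^\omega={-}\cot^\la k^\omega$ is not exact by~(a).

 Part~(c): if $\fV=k^I$, the functor is $\fC\mapsto\fC^I$.
 Otherwise $k^{(\omega)}$ is a direct summand of~$\fV$, and
${-}\cot^!k^{(\omega)}={-}\cot^\la k^{(\omega)}$ is not exact by~(a).

 Part~(d): suppose that $\fV$ is compactly isomorphic to $\prod_iD_i$,
with $D_i$ discrete.
 Apply Proposition~\ref{functor-prop} in the second argument.
 It shows that $\fC\cot^!\fV$ is compactly isomorphic, naturally in~$\fC$,
to
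$$
 \fC\cot^!\prod\nolimits_iD_i=\prod\nolimits_i(\fC\cot^\la D_i).
$$
 Each functor ${-}\cot^\la D_i$ preserves strong sequences by
Theorem~\ref{main-thm}(b).
 The property of lifting maps from linearly compact spaces passes to
products and is invariant under compact isomorphisms.
 So ${-}\cot^!\fV$ preserves strong sequences.

 Conversely, suppose that it does.
 Put $\fC=\fV^\vee$.
 Let $\fB$ be the direct sum of all the linearly compact subspaces
of~$\fC$, and let $q\colon\fB\to\fC$ be the sum of the inclusions.
 The map
$$
 p=(q,\Sigma)\colon\fB\oplus\fA_\omega(\fC)\rarrow\fC
$$
is open because $\Sigma$ is open, and linearly compact subspaces lift
along~$q$.
 So $p$ defines a strong sequence, and $p\cot^!\fV$ is surjective.
 Choose a linear map $\sigma\colon\fA_\omega(\fC)\to\fB$ with
$q\sigma=\Sigma$.
 It is compactly continuous, since its domain is thin.
 As $p=q\circ(\id,\sigma)$, Proposition~\ref{functor-prop} shows that
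$q\cot^!\fV$ is surjective.
 By Proposition~\ref{duality-prop}(b), the map $q$ has a continuous
section.

 Lemma~\ref{kaplansky-lem} now gives $\fV^\vee\simeq\bigoplus_i\fM_i$,
with $\fM_i$ linearly compact.
 For every discrete space $D$ we obtain bijections, natural in~$D$,
$$
 \Hom(D^*,\fV)=D\cot^!\fV=\Hom(\fV^\vee,D)
 =\prod\nolimits_i(D\ot\fM_i')
 =\Hom\Bigl(D^*,\prod\nolimits_i\fM_i'\Bigr),
$$
where the $\fM_i'$ are discrete.
 For $D=k$, this is a linear bijection $\phi\colon\fV\to\prod_i\fM'_i$.
 By naturality with respect to the functionals $D\to k$, the bijection
for any $D$ is the composition with~$\phi$.
 So both $\phi$ and $\phi^{-1}$ are compactly continuous.
\end{proof}

\begin{conc} \label{exactness-conc}
 By Theorems~\ref{main-thm} and~\ref{flat-thm}, the spaces $\fV$ for which
a given functor is exact in a given structure are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
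\begin{tabular}{c|c|p{4.4cm}|c}
 & maximal & strong & tensor-refined \\ \hline
 $\fV\cot^\la{-}$ & all & all & all \\
 ${-}\cot^\la\fV$ & finite-dimensional & all & all \\
 ${-}\cot^*\fV$ & thin & all & all \\
 ${-}\cot^!\fV$ & linearly compact &
 compactly isomorphic to products of discrete spaces & all
\end{tabular}
\end{center}
\end{conc}

\Section{Beilinson's Three-Term Sequence} \label{beil-secn}

 Denote the sequence~\eqref{beil-seq} by $\cB(\fU,\fV)$.
 It is additive in both arguments.
 By~(T2), it is stable if and only if its right-hand map is surjective.
 If it is not stable, then it is not exact in any exact structure.

\begin{prop} \label{cokernel-prop}
 An element $t\in\fU\cot^!\fV$ lies in\/
$\fU\cot^\la\fV+\fU\cot^\to\fV$ if and only if
$t_l(\fL^\perp)\subset\fK$ for some linearly compact subspaces\/
$\fK\subset\fU$ and\/ $\fL\subset\fV$.
 The cokernel of the right-hand map of\/ $\cB(\fU,\fV)$, taken in
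abstract vector spaces, is
$$
 \varinjlim\nolimits_{\fK,\fL}\ (\fU/\fK)\cot^!(\fV/\fL).
$$
\end{prop}

\begin{proof}
 By~\eqref{unions}, the image is the directed union of the subspaces
$\fK\cot^!\fV+\fU\cot^!\fL$.
 Since $\fK$ and $\fL$ are direct summands, such a subspace is the kernel
of the split surjection $\fU\cot^!\fV\to(\fU/\fK)\cot^!(\fV/\fL)$.
 This gives the cokernel.
 As $(\fV/\fL)'=\fL^\perp$, the kernel consists of all $t$ with
$t_l(\fL^\perp)\subset\fK$.
\end{proof}

\begin{ex} \label{beil-ex}
 Let $D=k^{(\omega)}$, and put
\begin{align*}
 \fU&=D^\omega=k^\omega\cot^\la D=k^\omega\cot^!D,\\
 \fV&=(D^*)^{(\omega)}=D\cot^\la k^\omega=D\cot^*k^\omega.
\end{align*}
 Then $\fV'=D^\omega$ as a vector space.
 A base of open subspaces in $\fV$ is formed by the subspaces
$\fQ=\bigoplus_nE_n^\perp$, with $E_n\subset D$ finite-dimensional.
 Here $\fQ^\perp=\prod_nE_n$, with the product topology.
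 So the identity map $\fV'\to\fU$ equals $t_l$ for some
$t\in\fU\cot^!\fV$.

 Any linearly compact $\fL\subset\fV$ lies in a finite subsum.
 Hence $t_l(\fL^\perp)$ contains $\prod_{n\ge m}D$ for some~$m$, and is
not contained in any linearly compact subspace.
 Therefore $\cB(\fU,\fV)$ is not stable.
 Since $k((z))\simeq k^\omega\oplus D$, both $\fU$ and $\fV$ are direct
summands of $\fW=k((z))\cot^\la k((z))$.
 So $\cB(\fW,\fW)$ is not stable either.
\end{ex}

\begin{thm} \label{one-sided-thm}
 For a space\/ $\fU$, the following conditions are equivalent:
\begin{enumerate}
\item $\cB(\fU,\fV)$ is compactly split for every\/~$\fV$;
\item $\cB(\fU,\fV)$ is stable for every\/~$\fV$;
\item $\cB(\fU,\fU^\vee)$ is stable;
\item $\fU$ is the direct sum of a linearly compact space and a thin
space.
\end{enumerate}
\end{thm}

\begin{proof}
 The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are trivial.

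 (3)$\Rightarrow$(4): identify $\fU\cot^!\fU^\vee$ with $\Homc(\fU,\fU)$
by Proposition~\ref{duality-prop}(a), and write $\id=T_1+T_2$ with
$T_1\in\fU\cot^\la\fU^\vee$ and $T_2\in\fU\cot^\to\fU^\vee$.
 By~\eqref{unions}, the image of $T_1$ lies in a linearly compact
subspace~$\fK$.
 By~(T1), we have $\fU\cot^\to\fU^\vee=\varprojlim_\fM(\fU\ot\fM')$, where
$\fM$ ranges over the linearly compact subspaces of~$\fU$.
 So $T_2$ has finite rank on every~$\fM$.
 Write $\fU=\fK\oplus\fN$, and let $\pi$ be the projection onto~$\fN$.
 If $\fM\subset\fN$, then $\fM=\pi T_2(\fM)$ is finite-dimensional.
 Thus $\fN$ is thin.

 (4)$\Rightarrow$(1): we can treat the two summands separately.
 If $\fU$ is linearly compact, then $\fU\cot^\la\fV=\fU\cot^!\fV$ and
the sequence splits.
 If $\fU$ is thin, let $D$ be the same vector space with the discrete
topology.
 By Proposition~\ref{functor-prop} and~(T1), the composition
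$$
 \fU\cot^!\fV\rarrow D\cot^!\fV=D\cot^\to\fV\rarrow\fU\cot^\to\fV
$$
is a compactly continuous inverse of the natural map.
\end{proof}

\begin{thm} \label{dichotomy-thm}
 Let\/ $\sS$ be a class of spaces closed under\/ $\cot^\la$, or closed
under both\/ $\cot^*$ and\/~$\cot^!$.
 Then\/ $\cB(\fU,\fV)$ is stable for all\/ $\fU,\fV\in\sS$ if and only if
either all the spaces in\/ $\sS$ are linearly compact, or all of them
are thin.
 Each of the classes of linearly compact spaces and of thin spaces is
closed under all three products.
\end{thm}

\begin{proof}
 The ``if'' part follows from Theorem~\ref{one-sided-thm}.
 Suppose that $\sS$ contains a space that is not linearly compact and
a space that is not thin.
 By Lemma~\ref{summand-lem}, they have direct summands $k^{(\omega)}$
and $k^\omega$, respectively.
 Then both spaces of Example~\ref{beil-ex} are direct summands of spaces
in~$\sS$, so stability fails.

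 The last assertion is clear for linearly compact spaces.
 For two thin spaces, apply Proposition~\ref{functor-prop} to one argument
and then to the other.
 It shows that each of their products is compactly isomorphic to
a tensor product of discrete spaces, which is discrete.
\end{proof}

 Closedness under $\cot^!$ alone would not suffice in the theorem, as
part~(a) below shows.
 Part~(b) shows that for individual pairs the problem involves set theory.
 Let $\mathfrak b$ be the least cardinality of a family of functions
$\omega\to\omega$ not eventually dominated by a single function.
 The combinatorics in~(b) is familiar from the study of products of
sequential fans; cf.~\cite{Gru}.

\begin{prop} \label{pairs-prop}
\textup{(a)} If\/ $\fU$ and\/ $\fV$ have countable bases of neighborhoods
of zero, then\/ $\cB(\fU,\fV)$ splits. \par
\textup{(b)} Let $D=k^{(\omega)}$, and let $\kappa\le\lambda$ be infinite
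cardinals.
 Then\/ $\cB(D^\kappa,D^\lambda)$ is stable if and only if
$\kappa=\aleph_0$ and $\lambda<\mathfrak b$.
\end{prop}

\begin{proof}
 Part~(a): by~\cite[Lemma~3.2]{Pos}, we have $\fU=\prod_{i\ge0}A_i$ and
$\fV=\prod_{j\ge0}B_j$ with discrete factors.
 Then $\fU\cot^!\fV=\prod_{i,j}A_i\ot B_j$ and
$\fU\cot^\la\fV=\prod_i(A_i\ot\fV)$.
 For each $i$, the finite product $\prod_{j\le i}A_i\ot B_j$ is discrete,
so it maps continuously to $A_i\ot\fV$.
 Hence the subproduct over $j\le i$ lifts continuously to
$\fU\cot^\la\fV$.
 Symmetrically, the subproduct over $i<j$ lifts continuously to
$\fU\cot^\to\fV$.

 Part~(b): let $e_0,e_1,\dots$ be the basis of $D$, and let $D_n$ be
the span of $e_0,\dots,e_{n-1}$.
 The products $\prod_\alpha D_{f(\alpha)}$, for
$f\colon\kappa\to\omega$, are cofinal among the linearly compact subspaces
of~$D^\kappa$.
 An element of $D^\kappa\cot^!D^\lambda$ is a family
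$t_{\alpha\beta}\in D\ot D$.
 By Proposition~\ref{cokernel-prop}, it lies in the image if and only if
there are $f\colon\kappa\to\omega$ and $g\colon\lambda\to\omega$ with
$$
 t_{\alpha\beta}\in D_{f(\alpha)}\ot D+D\ot D_{g(\beta)}
 \quad\text{for all $\alpha$, $\beta$}.
$$
 So stability is equivalent to the following property: for every
$h\colon\kappa\times\lambda\to\omega$ there are $f$ and $g$ such that
\begin{equation} \label{domination}
 h(\alpha,\beta)<\max\{f(\alpha),g(\beta)\}
 \quad\text{for all $\alpha$, $\beta$}.
\end{equation}
 To see the necessity, take
$t_{\alpha\beta}=e_{h(\alpha,\beta)}\ot e_{h(\alpha,\beta)}$.
 To see the sufficiency, choose $h$ so that
$t_{\alpha\beta}\in D_{h(\alpha,\beta)+1}\ot D_{h(\alpha,\beta)+1}$.

 Let $\kappa=\aleph_0$.
 If $\lambda<\mathfrak b$, choose $f$ so that, for each $\beta$, one has
$h(n,\beta)<f(n)$ for all but finitely many~$n$.
 Let $g(\beta)$ exceed the finitely many exceptional values $h(n,\beta)$.
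 Then \eqref{domination} holds.
 If $\lambda\ge\mathfrak b$, let the functions $h({-},\beta)$ form
a family that is not eventually dominated, with $h(n,\beta)\ge n$.
 Then \eqref{domination} would give $h(n,\beta)<f(n)$ for all
$n\ge g(\beta)$, a contradiction.

 Let $\kappa\ge\aleph_1$.
 Choose $h$ so that $h({-},\beta)$ is injective on $\beta$ for every
$\beta<\omega_1$.
 Any $f$ is constant on some countably infinite set $A\subset\omega_1$.
 For $\sup A<\beta<\omega_1$, the inequality~\eqref{domination} would make
the injective function $h({-},\beta)$ bounded on~$A$.
 So the property fails.
\end{proof}

 The continuum hypothesis implies $\mathfrak b=\aleph_1$, while Martin's
axiom implies $\mathfrak b=2^{\aleph_0}$ and is consistent with
$2^{\aleph_0}>\aleph_1$; see~\cite{Bl}.
 So the stability of $\cB(D^{\aleph_0},D^{\aleph_1})$ is independent of
ZFC, provided that ZFC is consistent.

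\Section{Associativity of the Star Product} \label{assoc-secn}

 The ``only if'' part of the next theorem is close to an observation in
a footnote to~\cite[Section~1.5, Remark~(i)]{Beil}: the $*$-product with
a non-Tate space does not commute with direct sums.
 For the failure of associativity as such, see also~\cite{CM}.

\begin{thm} \label{assoc-thm}
\textup{(a)} For any spaces\/ $\fU$, $\fV$, $\fW$, there is a unique
compactly continuous linear map
$$
 a\colon(\fU\cot^*\fV)\cot^*\fW\rarrow\fU\cot^*(\fV\cot^*\fW)
$$
taking $(u\ot v)\ot w$ to $u\ot(v\ot w)$.
 It is a compact isomorphism, natural in all three arguments. \par
\textup{(b)} For a fixed\/ $\fW$, the map $a$ is continuous for all\/
$\fU$ and\/ $\fV$ if and only if\/ $\fW$ is a Tate space.
\end{thm}

\begin{proof}
 Part~(a): apply Proposition~\ref{compact-prop}(b) twice.
 On either side, the summands $\fK\cot\fL\cot\fM$, formed from linearly
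compact subspaces of $\fU$, $\fV$, and $\fW$, are cofinal among
the linearly compact subspaces.
 The product of linearly compact spaces is associative, being dual to
the usual tensor product, and the algebraic tensors are dense in it.
 All the assertions follow.

 Part~(b), ``if'': we may assume that $\fW$ is discrete or linearly
compact.
 If $\fW$ is discrete, the source of $a$ is a direct sum of copies of
$\fU\cot^*\fV$.
 On each copy, $a$ is induced by a map $k\to\fW$, so it is continuous.

 Let $\fW$ be linearly compact.
 Let $\pi$ be a continuous linear map from the target of $a$ to a discrete
space~$G$; we have to show that $\pi a$ is continuous.
 The canonical bilinear maps into $*$-products are
continuous~\cite[Remark~12.2]{Pos}.
 So the trilinear map $\beta(u,v,w)=\pi(u\ot(v\ot w))$ is continuous.
 View $\beta$ as a linear map on $\fU\ot\fV\ot\fW$, and put
$$
 E=\{x\in\fU\ot\fV\mid\beta(x\ot\fW)=0\}.
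$$
 The map $\beta$ vanishes on $\fP\ot\fQ\ot\fR$ for some open subspaces.
 Choose finitely many vectors $w_j$ spanning $\fW$ modulo~$\fR$.
 After shrinking $\fP$ and $\fQ$, we also have
$\beta(\fP\ot\fQ\ot w_j)=0$ for all~$j$.
 Thus $\fP\ot\fQ\subset E$.
 The same argument with $u$ or $v$ fixed gives $u\ot\fQ_u\subset E$ and
$\fP_v\ot v\subset E$.
 So $E$ is open in the $*$-topology, and $H=(\fU\ot\fV)/E$ is a discrete
quotient of $\fU\cot^*\fV$.

 The map $H\ot\fW\to G$ induced by $\beta$ is continuous on each subspace
$h\ot\fW$.
 By~(T1), it is continuous on $H\cot^*\fW$.
 The continuous composition
$(\fU\cot^*\fV)\cot^*\fW\to H\cot^*\fW\to G$ agrees with $\pi a$ on
algebraic tensors.
 Hence it agrees with $\pi a$ on every $\fK\cot\fL\cot\fM$, and therefore
everywhere.

 Part~(b), ``only if'': let $\Omega$ be a base of open subspaces
of~$\fW$.
 Put $\fU=k^{(\Omega)}$ and $\fV=\prod_{\fR\in\Omega}(\fW/\fR)^*$.
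 For $\fR\in\Omega$, the bilinear form $b_\fR(v,w)=v_\fR(w+\fR)$ vanishes
on $\fV\times\fR$ and is continuous in $v$ for fixed~$w$.
 So it defines a continuous functional on $\fV\cot^*\fW$.
 Together, these forms define a continuous functional $\pi$ on
$$
 \fU\cot^*(\fV\cot^*\fW)=(\fV\cot^*\fW)^{(\Omega)}.
$$
 If $a$ is continuous, then $\pi a$ vanishes on $E\ot\fR_0$ for some open
subspaces $E\subset\fU\cot^*\fV=\fV^{(\Omega)}$ and $\fR_0\subset\fW$.
 So for each $\fR$ there is an open subspace $\fQ\subset\fV$ with
$b_\fR(\fQ\times\fR_0)=0$.
 Thus the image of $\fR_0$ in $\fW/\fR$ is annihilated by a subspace of
finite codimension in $(\fW/\fR)^*$, and so it is finite-dimensional.
 By Lemma~\ref{basic-lem}(a), the open subspace $\fR_0$ is linearly
compact.
\end{proof}

 By symmetry, $a$ is a topological isomorphism whenever both $\fU$ and
$\fW$ are Tate spaces.
 On the other hand, the proof shows that $a$ is discontinuous for
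$\fU=k^{(\omega)}$, \ $\fV=k^\omega$, and $\fW=(k^{(\omega)})^\omega$,
although all three spaces have countable bases.
 No other choice of the map can repair this.
 Indeed, consider any natural transformation between the two triple
products.
 It is a scalar for $\fU=\fV=\fW=k$, so by naturality and the uniqueness
in part~(a) it is a scalar multiple of~$a$.

\begin{conc} \label{final-conc}
 The three completed tensor products preserve kernels, and all of them
are exact on the compactly split sequences.
 No larger exact structure has this property.
 If $\cot^!$ is left out, the largest suitable structure is the strong one.

 The sequence~\eqref{beil-seq} cannot be made exact by any choice of
an exact structure.
 Passing to a full subcategory closed under the tensor products helps only
if its objects are all linearly compact or all thin.
 In particular, it does not help for any such subcategory
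containing~$k((z))$.
\end{conc}

\bigskip

\end{document}
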